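# Response of a confined hexagonal granular packing to a localized overload: penetration depth and exact crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a hexagonal packing of rigid frictionless disks under a top pressure $p_2$, a lateral pressure $p_1$ and a point overload $F$, with all stable force configurations equally likely. Simulations show two sharp peaks in the response, which reach deeper as $F$ grows. For every fixed ratio $p_1/p_2$, equal pressures included, we prove that in a packing of $N$ layers the peaks fade within a depth of order $(F/p_2)\log^2(2+Np_2/F)$. For a deep packing under large lateral pressure, we obtain the nonlinear response in closed form as $F/p_2\to\infty$. The sharp peaks end at depth $0.4392\,F/p_2$. Two smooth maxima replace them and merge at depth $0.6736\,F/p_2$, and the profile then approaches a Lorentzian.

## 1 INTRODUCTION

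The response to a point force is a standard probe of stress transmission in granular matter. In ordered packings, experiments find that the force follows the lattice directions (Geng et al. 2001). Molecular dynamics indicates that this is a short-range nonlinear effect, which gives way to an elastic response further from the load (Goldenberg & Goldhirsch 2005).

Elasticity theory does not describe the fluctuating contact forces, and the $q$-model (Coppersmith et al. 1996) spreads a load diffusively. The force network ensemble (Snoeijer et al. 2004) treats fluctuations and propagation together. In the spirit of Edwards & Oakeshott (1989), it gives equal weight to all balanced repulsive forces on a fixed contact network.

Ostojic & Panja (2005a, b) applied this ensemble to the hexagonal packing. They defined the response as
$$G(i,j)=\big[\langle W_{i,j}\rangle-\langle W^{(0)}_{i,j}\rangle\big]/F,$$
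where $W_{i,j}$ and $W^{(0)}_{i,j}$ are the vertical loads on grain $j$ of layer $i$ with and without the overload. For $p_2=0$ they derived finite-size recursions and observed two peaks, each one grain wide. For $p_1=p_2$, their simulations showed that the peaks decay with depth, more slowly for larger $F$. Later simulations revealed a crossover to a single broad peak (Ostojic & Panja 2006; see Tighe et al. 2010 for a review). To our knowledge, the evidence under top pressure has remained numerical, with no formula for the crossover depth or the profile.

We treat $p_2>0$ analytically in two cases:

1. For any fixed $p_1/p_2$, Theorem 1 shows that the penetration depth is at most linear in $F/p_2$, up to a squared logarithm.
2. For large $p_1$, Theorem 2 gives the peak height, both crossover depths and the full profile.

Sections 3 and 4 develop the tools for these two cases, and Section 5 states and proves the theorems.

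## 2 CONCEPTUAL MODEL

The grains are labelled $(i,j)$, with $0\le i\le N$ and $j\in\mathbb Z+i/2$ taken modulo $P$. The packing is thus horizontally periodic. Layer $N$ is fixed to the floor. We use $p_2$ as the unit of force and write $R=F/p_2$, so that $W_{0,j}=1+R\delta_{j,0}$.

All contact forces are multiplied by $\sqrt3/2$. For $i<N$, grain $(i,j)$ exerts forces $\ell_{i,j}$ and $r_{i,j}$ on its lower left and lower right neighbours, and $h_{i,j+1/2}$ on its right neighbour. Force balance reads
$$W_{i,j}=r_{i-1,j-1/2}+\ell_{i-1,j+1/2}=\ell_{i,j}+r_{i,j},\qquad h_{i,j+1/2}-h_{i,j-1/2}=r_{i-1,j-1/2}-r_{i,j}. \tag{1}$$
For $i=0$, both incoming forces are replaced by $W_{0,j}/2$. The lateral pressure fixes the average of $h$ in each layer at $q=\sqrt3p_1/2$.

Each layer carries the load $L=P+R$, and (1) gives $\sum_j\ell_{i,j}=\sum_jr_{i,j}=L/2$. The non-negative solutions therefore form a bounded polytope, and the ensemble is its uniform measure. Without overload $\langle W\rangle=1$, so $G=(\langle W\rangle-1)/R$. A set of grains in one layer carries at most the top loads from which it can be reached. In particular, $W_{i,j}\le R+i+1$.

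Marginals of the uniform measure on a polytope are log-concave (Prékopa 1973). We need two elementary consequences.

**Lemma 1.** *Let $\sigma_e$, $e\in S$, be non-negative affine functions on a polytope, with positive means. Then*

*(a) $\Pr(\sigma_e\le x)\le x/\langle\sigma_e\rangle$;*

*(b) $\Pr(\sigma_e\ge\langle\sigma_e\rangle/2\text{ for all }e\in S)\ge2^{-|S|}$.*

*Proof.* (a) Log-concavity gives $\Pr(\sigma>x+y)\le\Pr(\sigma>x)\Pr(\sigma>y)$. Integrating over $y$ yields $\langle\sigma\rangle\le x+\Pr(\sigma>x)\langle\sigma\rangle$, as in Narayanan & Vu (2026, Lemma 2.3).

(b) The vector $\sigma$ has a log-concave density $\gamma$ on an affine space of dimension $d\le|S|$. Let $\bar\sigma$ be its mean. The probability is at least
$$2^{-d}\int_{\gamma>0}\gamma\Big(\frac{x+\bar\sigma}2\Big)dx\ \ge\ 2^{-d}\Big\langle\sqrt{\gamma(\bar\sigma)/\gamma(\sigma)}\Big\rangle\ \ge\ 2^{-d}.$$
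The last step uses Jensen's inequality together with $\log\gamma(\bar\sigma)\ge\langle\log\gamma(\sigma)\rangle$. ∎

## 3 ANALYSIS

We first study how the entropy changes when the non-negativity constraints are shifted. In this section $P$ is large. The positive constants $c,C$ depend only on $q$ and may change from line to line.

Let $\mathcal A$ be the space of solutions of (1), of any sign, with $R=0$ and with prescribed layer averages $q_i\in[q/2,3q/2]$ of $h$. For a vector $t$ indexed by the contacts, put
$$K(t)=\{f\in\mathcal A:\ f+t\ge0\},\qquad\Phi(t)=\log\operatorname{vol}K(t).$$
We call $\sigma=f+t$ the *slack*. The function $\Phi$ is increasing, and concave by the Brunn–Minkowski inequality. At $t=0$ the mean forces are $1/2$ and $q_i$, by translation invariance. They are all at least $2\mu$, where $\mu=\min(1,q)/4$.

Let $\nu_e$ be the surface measure on the face $\sigma_e=0$ of $K(t)$, normalized so that its mass $|\nu_e|$ is the density of $\sigma_e$ at $0^+$. Tightening the constraint at $e$ alone shows that every supergradient $u^t$ of $\Phi$ at $t$ obeys
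$$0\le u^t_e\le|\nu_e|\le1/\langle\sigma_e\rangle. \tag{2}$$
Choose a supergradient $u$ at $t=0$ that is invariant under horizontal translations and reflection. It has a common value $u_i$ on the diagonal contacts below layer $i$. The *deficit*
$$\Delta(t)=\Phi(0)+u\cdot t-\Phi(t)$$
is convex and non-negative.

The *wheel* $\omega_v$ (Tighe et al. 2005) equals $+1$ on the six contacts of grain $v$ and $-1$ on the six contacts between its neighbours. It preserves (1). The difference of two wheels in one layer also preserves the $q_i$. Each contact belongs to four wheels, and these four determine it.

For a contact $e$, set $d^e=\omega_v-\omega_{v+(0,3)}$, where $v$ is an end of $e$. Call two contacts *near* if they are within 20 grain diameters. Call a contact *inner* if it is at least 50 layers from the top and the bottom. For $w\ge0$, let $\hat w_e$ be the maximum of $w$ near $e$, and put
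$$Q(w)=\sum_ew_e\hat w_e\log(2+1/\hat w_e).$$

**Lemma 2.** *Let $K(t)$ have positive volume. Let $0\le w\le1$ be supported on inner contacts near which all mean slacks in $K(t)$ are at least $\varepsilon$. Then*
$$\Phi(t+w)\ge\Phi(t)+u^t\cdot w-C_\varepsilon Q(w).$$

*Proof.* Constants may depend on $\varepsilon$ here. Take $e$ in the support of $w$, and $e'\ne e$ in the support of $d^e$. Some difference of two disjoint nearby wheels changes $\sigma_e$ but not $\sigma_{e'}$, and another does the reverse. By Lemma 1(a), the chords of $K(t)$ in either direction have length at least $c$ with probability at least $1/2$.

Conditioning on these chords shows that the covariance matrix of $(\sigma_e,\sigma_{e'})$ is at least $c$ times the identity. A planar log-concave density with this property is bounded by a constant (Lovász & Vempala 2007). Hence $\sigma_{e'}$ has density at most $C$ under $\nu_e$.

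We now map $K(t)$ into $K(t+w)$ by successive stretches, in the manner of Knothe (1957). Split the support of $w$ into boundedly many classes, such that the $d^e$ within a class have disjoint supports. Relax the constraints one class at a time. The fibres parallel to the $d^e$ of the current class are boxes, and we map each box affinely onto its enlargement.

The resulting map is injective and multiplies volume by $\prod_eJ_e$, where $J_e\ge1$ is the stretch along $d^e$. Throughout the process, the slacks on the support of $d^e$ move by at most $C\hat w_e$.

In the original configuration, define
$$\Gamma=\min_{e'\ne e,\ d^e_{e'}=1}\sigma_{e'}-\sigma_e,\qquad B=\sigma_e+\min_{d^e_{e'}=-1}\sigma_{e'}.$$
Both are constant along $d^e$. When $\Gamma>0$, the chord ends on the face $\sigma_e=0$ and has length $B$. When $\Gamma>C\hat w_e$, it is extended by exactly $w_e$ at its turn, so $\log J_e\ge w_e/(B+C\hat w_e)$.

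On that face, $\Gamma$ and $B$ are minima of at most twelve slacks, so they have bounded densities under $\nu_e$. Therefore
$$\langle\log J_e\rangle\ge w_e\int_{\Gamma>C\hat w_e}\frac{B\,d\nu_e}{B+C\hat w_e}\ge w_e\big[\,|\nu_e|-C\hat w_e\log(2+1/\hat w_e)\big].$$
Jensen's inequality and (2) finish the proof. ∎

Tightening the constraints is harder, because fibres can disappear. We handle it with a differential inequality.

**Lemma 3.** *If $0\le w\le\mu/2$ is supported on inner contacts, then $\Delta(\pm w)\le CQ(w)$.*

*Proof.* The plus sign is Lemma 2 at $t=0$. For the minus sign, put $\psi(\lambda)=\Delta(-\lambda w)$ for $0\le\lambda\le1$. This function is finite, convex and non-decreasing. Write $t=-\lambda w$. For almost every $\lambda$ we have $\psi'=(u^t-u)\cdot w$. Moreover, for any $w'$,
$$\Phi(t+w')\le\Phi(t)+\psi+u\cdot w'. \tag{3}$$

Call $e$ *weak* if it is near an inner contact and $\langle\sigma_e\rangle<\varepsilon$ in $K(t)$. The chord along $d^e$ then has mean length at most $2\varepsilon$. Choose $k$ weak contacts, a fixed fraction of them all, whose $d^e$ have disjoint supports. Relax every contact in these supports by 1.

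Each chord grows by 2, so by Jensen's inequality $\Phi$ grows by at least $k\log(1/\varepsilon)$. By (2) and (3), it grows by at most $\psi+12k/\mu$. Fixing $\log(1/\varepsilon)=1+12/\mu$ gives $k\le\psi$. Thus the set $S$ of inner contacts near a weak one has $|S|\le C\psi$.

Lemma 2 applies to $w'=w1_{S^c}$. Together with (3), it gives
$$(u^t-u)\cdot w1_{S^c}\le\psi+CQ(w).$$

To control $S$, use Lemma 1(b) at $t=0$ and then the supergradient inequality at $t$:
$$\Phi(0)-|S|\log2\le\Phi(-\mu1_S)\le\Phi(t)+u^t\cdot(\lambda w-\mu1_S).$$
This rearranges to $\mu\,u^t\cdot1_S\le\lambda\psi'-\psi+|S|\log2$. Since $w\le\mu/2$, we get $u^t\cdot w1_S\le\psi'/2+C\psi$.

Adding the two estimates yields $\psi'\le C\psi+CQ(w)$. Gronwall's inequality and $\psi(0)=0$ complete the proof. ∎

Finally, we need the diagonal constraints to cost entropy. The force polytope is a version of the hive polytope of Knutson & Tao (1999). For periodic hives, Narayanan & Vu (2026) showed that a finite perturbation, built from a stripe, can saturate any constraint. The next lemma is a quantitative relative of their result.

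**Lemma 4.** *Among any $C$ consecutive layers, one has $u_i\ge c$.*

*Proof.* Take consecutive grains $v_0,\dots,v_b$ on a down-right lattice line, away from the top and bottom, with $b$ a multiple of 4. Consider the perturbations
$$\sum_{k}g_k\,(\omega_{v_k}-\omega_{v_k+(0,3)}),\qquad g_0=g_b=0.$$
They affect two strips. The $r$-forces on the sides of the first strip change by $-g_k$, and those on the sides of the second by $+g_k$. The $\ell$- and $h$-forces change by $\pm(g_{k+1}-g_k)$, with eight such forces for each step $k\to k+1$. Call a step *free* if all eight are at least $\varepsilon$.

For a small $\varepsilon$ independent of $b$, Lemma 1(a) and Markov's inequality show that the following hold together in $K(0)$ with probability at least $1/2$:

- All forces in the strips lie in $[1/(Cb),Cb]$.
- A specified side force of the first strip, at $k=b/2$, is at most 5.
- At least half of the steps in each half of the line are free.

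Fix $b\ge48/\varepsilon$. Let $g$ rise by $\varepsilon/2$ on $b/4$ free steps of the first half, and fall by $\varepsilon/2$ on $b/4$ free steps of the second. The $\ell$- and $h$-forces stay above a positive constant, while the specified side force becomes at most $-1$.

Let $S$ be the set of $r$-contacts in the strips. A ball of fixed radius around this $g$ lies in the fibre of $K(b1_S)$ but outside that of $K(0)$. The latter fibre has bounded volume, since $|g_k|\le Cb$ on it. Averaging over fibres gives
$$b\,u\cdot1_S\ge\Phi(b1_S)-\Phi(0)\ge c.$$
Since $|S|\le C$, the claim follows. ∎

## 4 INTERLACING COORDINATES AND CONTINUUM LIMIT

In this section $p_1\ge L/\sqrt3$, that is, $q\ge L/2$. By (1), $h$ varies by at most $L/2$ within a layer, so $h\ge0$ holds automatically. This is the analogue of the large-$p_1$ regime of Ostojic & Panja (2005b).

Represent layer $i$ by $P$ points on a circle of length $L$, by setting
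$$x_{i,j+1/2}-x_{i,j-1/2}=W_{i,j},\qquad x_{0,\pm1/2}=\pm\tfrac{1+R}2,\qquad x_{i+1,j}=x_{i,j-1/2}+\ell_{i,j}.$$
Each grain then corresponds to an interval whose length is its load. The ensemble becomes Lebesgue measure on arrays in which successive layers interlace and the sum of the points advances by $L/2$.

Let $V(x)=\prod_{a<b}|\sin(\pi(x_a-x_b)/L)|$, and let the $E_k$ be independent unit exponential variables. We use the following result on products of random reflections (Forrester & Rains 2006; Metcalfe et al. 2009, Section 2; Najnudel & Virág 2021, Section 2). The zeros $x'$ of
$$\sum_kE_k\cot\big(\pi(z-x_k)/L\big) \tag{4}$$
interlace with $x$, and their sum advances by $L/2$. On the set so defined they have density $V(x')/(\kappa V(x))$, where $\kappa$ does not depend on $x$.

**Lemma 5.** *As $N\to\infty$, any fixed number of top layers converge in law to the Markov chain defined by the zeros of (4).*

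*Proof.* Let $\mathcal T$ integrate over the next layer. It acts on functions of the load vector that are invariant under cyclic relabelling. Its kernel on the simplex of loads is bounded, and it is self-adjoint because the interlacing relation can be reversed.

Repeating the choice $\ell\approx W/2$ takes every interior load vector close to the constant one, where the kernel is positive. Hence a power of the kernel is positive on interior points. Since $\mathcal TV=\kappa V$, the Perron–Frobenius–Jentzsch theorem shows that $\kappa^{-n}\mathcal T^n1$ converges in $L^2$ to a positive multiple of $V$. The convergence is uniform because the kernel is bounded. The first $i$ layers have density proportional to $\mathcal T^{N-i}1(x_i)$, and the claim follows. ∎

We now follow this chain as $R\to\infty$ and $\Lambda=L/R\to\infty$. Put $y=x/R$ and $\mathsf c(\zeta)=(\pi/\Lambda)\cot(\pi\zeta/\Lambda)$, and define
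$$m_n(\zeta)=\frac1R\sum_k\mathsf c(\zeta-y_{n,k}),\qquad M_n(\zeta)=\frac1R\sum_kE_{n,k}\,\mathsf c(\zeta-y_{n,k}).$$
The poles of $M_n$ are layer $n$ and its zeros are layer $n+1$. Hence
$$m_{n+1}=m_n+R^{-1}M_n'/M_n. \tag{5}$$
A Riemann sum gives $m_0(\zeta)\to-2\operatorname{artanh}2\zeta$, locally uniformly away from the real half-lines $|\zeta|\ge1/2$.

Without noise, (5) leads to $\partial_\tau m=m'/m$. This equation is known from the motion of roots under differentiation (Steinerberger 2019; Martínez-Finkelshtein & Rakhmanov 2024). For our initial datum, $m$ keeps the value $-2s$ along the characteristic
$$Z_\tau(s)=\tfrac12\big(\tanh s+\tau/s\big). \tag{6}$$
Let $\Omega_\tau=\{s:\ 0<\operatorname{Im}s<\pi/2,\ \operatorname{Im}Z_\tau(s)>0\}$.

We follow characteristics in the random system, as is done for Dyson Brownian motion (Huang & Landon 2019). To resolve a single grain we must also exclude stray points, and for this we track three derivatives.

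**Lemma 6.** *Suppose that $s\in\Omega_\tau$, or that $s>0$ and $Z_\tau'(s)>0$. Define*
$$\zeta_0=\tfrac12\tanh s,\qquad\zeta_{n+1}=\zeta_n-1/(R\,m_n(\zeta_n)).$$
*Then, uniformly for $n\le(\tau+o(1))R$ and in probability,*
$$\zeta_n-Z_{n/R}(s)\to0,\qquad m_n(\zeta_n)\to-2s.$$
*With probability tending to one, for all these $n$, no point of layer $n$ is within $cR^{-1/4}$ of $\zeta_n$, and $|M_n(\zeta_{n+1})/m_n(\zeta_{n+1})-1|\le1/2$.*

*Proof.* Constants may depend on $s$ and $\tau$. First, $Z_t'(s)\ne0$ for $0\le t\le\tau$. This is clear for real $s$. For $s\in\Omega_\tau$, the Schwarz–Pick inequality for artanh gives
$$|\operatorname{sech}^2s|\ge\operatorname{Im}\tanh s/\operatorname{Im}s>\tau/|s|^2.$$
Thus the local inverse $m=-2Z_t^{-1}$ exists and solves $\partial_tm=m'/m$. Along the characteristic, the vector $Y=(\zeta,m,m',m'',m''')$ solves
$$\dot\zeta=-1/m,\qquad \dot m^{(k)}=(\log m)^{(k+1)}-m^{(k+1)}/m\quad(0\le k\le3). \tag{7}$$
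The highest derivative cancels, so this system is closed. It is smooth where $m\neq0$.

Let $Y_n$ be the corresponding vector for $m_n$ at $\zeta_n$. Stop it when it leaves a small tube around the solution of (7). Let $S_k=R^{-1}\sum_l\delta_l^{-k}$, where $\delta_l$ is the distance from $\zeta_n$ to the $l$th point, modulo $\Lambda$.

Before stopping, $S_2$ and $S_4$ are bounded. For real $s$, this follows from $S_2\le|m_n'|$ and $6S_4\le|m_n'''|$. For complex $s$, it follows from $S_2\le|m_n|/\operatorname{Im}\zeta_n$ and $\delta_l\ge\operatorname{Im}\zeta_n$. Consequently
$$\min_l\delta_l\ge cR^{-1/4},\qquad S_k\le CR^{(k-4)/4}\quad(k\ge4).$$
In particular, $m_n^{(4)}=O(R^{1/4})$ and $m_n^{(5)}=O(R^{1/2})$. These bounds persist within distance $O(1/R)$ of $\zeta_n$.

Condition on the past and put $X_k=(M_n-m_n)^{(k)}(\zeta_{n+1})$. This is a linear combination of independent centred exponentials. Each of its $L^p$ norms is $O((S_{2k+2}/R)^{1/2})$. For $k=0,\dots,4$ the orders are
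$$R^{-1/2},\quad R^{-1/2},\quad R^{-1/4},\quad1,\quad R^{1/4}.$$
The event $|X_0|>|m_n(\zeta_{n+1})|/2$ has probability $O(R^{-2})$. With probability tending to one, it occurs at none of the $O(R)$ steps.

Outside that event, expand (5) and its first three derivatives at $\zeta_{n+1}$. We find that $R(Y_{n+1}-Y_n)$ equals the right side of (7) plus two errors:

- The terms linear in $X_3$ and $X_4$. They are martingale differences of variance $O(R^{1/2})$.
- A remainder of mean absolute value $O(R^{-1/4})$. Its largest contributions are $X_2$ and $(m_n^{(4)}+X_4)X_0$.

After division by $R$, the partial sums of both errors tend uniformly to zero in probability, by Doob's and Markov's inequalities. Gronwall's inequality then shows that $Y_n$ stays in the tube and converges. ∎

**The limiting density.** The functions $-m_n$ preserve the upper half-plane, so they form a normal family. By Lemma 6 and Vitali's theorem, $m_i\to-2s_\tau$ locally uniformly in probability when $i/R\to\tau$. Here $s_\tau$ is analytic, and $s_\tau\circ Z_\tau$ is the identity on $\Omega_\tau$.

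The relation $s_\tau=\operatorname{artanh}(2\zeta-\tau/s_\tau)$ continues analytically to the whole upper half-plane. Hence $s_\tau$ maps the half-plane bijectively onto $\Omega_\tau$.

Write $s=\alpha+\mathrm i\beta$. Then $\Omega_\tau$ is the part of the strip where $H<0$, with
$$H=\tau(\cosh2\alpha+\cos2\beta)-(\alpha^2+\beta^2)\frac{\sin2\beta}{\beta}. \tag{8}$$
On its closure,
$$\tau|\cosh s|^2\le|s|^2. \tag{9}$$
So $\Omega_\tau$ is bounded and stays away from $0$.

The cluster set of $s_\tau$ at a real point $y$ is connected and lies in the discrete set $Z_\tau^{-1}(y)$. Thus $s_\tau$ extends continuously and injectively to the real line, with $s_\tau(y)\to\mathrm i\pi/2$ as $|y|\to\infty$. We have $s_\tau(-y)=-\overline{s_\tau(y)}$. Since $Z_\tau$ is imaginary on the imaginary axis, $\alpha$ vanishes only at $y=0$, and it is positive for $y>0$.

Now $-\operatorname{Im}m_i/\pi$ is the Poisson integral of the periodically extended measure $R^{-1}\sum_k\delta_{y_{i,k}}$. This measure therefore converges locally, in probability, to the continuous even density
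$$\rho_\tau(y)=\frac2\pi\operatorname{Im}s_\tau(y). \tag{10}$$

## 5 RESULTS

We begin with general pressures. By symmetry it suffices to follow the right peak, $j=i/2$. Define the *penetration depth* $D$ as the first $i$ with $G(i,i/2)\le1/4$, and put $D=N$ if there is none.

**Theorem 1.** *Fix $p_1/p_2>0$. There are constants $c,C>0$, depending only on this ratio, such that the following holds whenever $P\ge N$ and $R=F/p_2\ge C$. For $1\le I\le N$,*
$$\min_{1\le i\le I}G(i,i/2)\le\frac CR+\frac{CR\log^2(2+N/R)}I. \tag{11}$$
*Moreover,*
$$\big\lfloor c\min(N,R^2/P)\big\rfloor\le D\le CR\log^2(2+N/R). \tag{12}$$

*Proof.* The bound (11) is trivial if $R\ge cN$ or $I\le C$, so assume neither. We construct a force field $f^*$ that balances the overload alone and has a small deficit.

For a function $\varphi$ on the grains, the field $\mathsf D\varphi=\sum_v\varphi(v)\omega_v$ is a second difference of $\varphi$. On a contact $ab$, it equals $\varphi(a)+\varphi(b)$ minus the values at the two common neighbours of $a$ and $b$.

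Work first in the plane and let $\Psi_0=\max(|j|,i/2)$. The field $-\frac R2\mathsf D\Psi_0$ equals $R/2$ on the two lattice rays from $(0,0)$ and vanishes elsewhere. It balances the overload.

Choose a function $\Psi_1$ that is smooth for $i>0$, homogeneous of degree one, and equal to $|j|$ for $|j|\ge i$. Choose a smooth cutoff $\chi$ equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. With $n=C_1R$, set
$$f^*=-\tfrac R2\,\mathsf D\big[\Psi_0+\chi(i/n)(\Psi_1-\Psi_0)\big],$$
and sum this field over translations by $P$. It differs from the two rays by wheels, so it also balances the overload.

Taylor's formula splits $f^*$ into two parts:

- A non-negative part on the rays, down to depth $2n+O(1)$, with total at most $CRn$.
- A part $t$ that vanishes above layer $n-2$. In each deeper layer $i$, it has size $O(R/i)$ and occupies $O(i)$ contacts.

These bounds survive the periodization because $i\le P$. Fix $C_1$ so large that $3|t|\le\mu/2$. The layer averages $\eta_i$ of the horizontal part of $f^*$ are $O(R/P)$, so we may assume $|\eta_i|\le q/2$. Take $q_i=q-\eta_i$ in Section 3. The loaded ensemble is then exactly the law of the slacks in $K(f^*)$.

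By monotonicity of $\Phi$ and (2), the ray part adds at most $CR^2$ to the deficit. Split $t$ into its positive inner part, its negative inner part and its part near the floor. By Lemma 3, three times either inner part has deficit at most
$$C\sum_{i=n-2}^Ni\,(R/i)^2\log(2+i/R)\le CR^2\log^2(2+N/R).$$
Three times the remaining part has size $\delta=O(R/N)$ on a set $S_0$ of $O(N)$ contacts. Lemma 1(b) and concavity give $\Phi(-\delta1_{S_0})\ge\Phi(0)-C\delta|S_0|$, so its deficit is $O(R)$. Convexity of $\Delta$ now yields
$$\Delta(f^*)\le CR^2\log^2(2+N/R). \tag{13}$$

By Lemma 4, at least $cI$ layers $i<I$ have $u_i\ge c$. For each of them take the contacts $r_{i,i/2}$ and $\ell_{i,i/2+1}$, whose forces sum to $W_{i+1,(i+1)/2}$. Let $S$ be the set of these contacts. Let $w$ equal half the mean loaded force on $S$, and zero elsewhere. Lemma 1(b) and concavity give
$$\Phi(f^*)-|S|\log2\le\Phi(f^*-w)\le\Phi(0)+u\cdot f^*-u\cdot w.$$
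Thus $u\cdot w\le|S|\log2+\Delta(f^*)$. One of the selected grains therefore has $\langle W\rangle\le C+C\Delta(f^*)/I$. With (13), this proves (11), and the upper bound in (12) follows.

The lower bound holds configuration by configuration. Let $i<N$ and $i+1\le P/4$, and put $T_m=\sum_{k=0}^ih_{k,k/2+m+1/2}$. Summing (1) along a lattice line gives
$$T_m-T_{m-1}=W_{0,m}/2-r_{i,i/2+m}.$$
For $m=0$, this yields $W_{i,i/2}\ge R/2-T_0$.

Let $B=\lceil\sqrt{(i+1)P}\rceil$. The grains $(i,i/2+m)$ with $1\le m<B$ cannot be reached from the overloaded grain, so together they carry at most $B+i$. Hence $T_m\ge T_0-B-i$ for $0\le m<B$. The $T_m$ are non-negative and sum to $(i+1)Pq$ over a period. It follows that $T_0\le B+i+(i+1)Pq/B$, and so
$$W_{i,i/2}\ge R/2-(q+2)\sqrt{(i+1)P}.$$
This gives $G(i,i/2)>1/4$ whenever $i+1\le c\min(N,R^2/P)$. ∎

When $P$ is proportional to $N$, Theorem 1 gives a sharp criterion. The peaks penetrate a non-vanishing fraction of the packing if and only if $F/(p_2N)$ stays bounded away from zero.

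We turn to the exact solution. Define
$$\tau_c=\max_{s>0}\frac{s^2}{\cosh^2s}=0.4392\ldots,\qquad\tau_*=\sin\beta_*=0.6736\ldots,$$
where $\beta_*$ solves $\beta_*=\cos\beta_*$. For $0<\tau<\tau_c$, let $s_-<s_+$ be the two positive solutions of $s=\sqrt\tau\cosh s$, and put
$$A(\tau)=\tfrac12\Big[\tanh s_+-\tanh s_-+\frac\tau{s_+}-\frac\tau{s_-}\Big]. \tag{14}$$
For $\tau\ge\tau_c$, put $A(\tau)=0$.

Define an even function $g_\tau$ parametrically by
$$g_\tau(\xi)=\frac\pi{2\beta}-1,\qquad\xi=\frac\tau2+\frac{2\beta Z_\tau(s)-\arg\cosh s-\tau\arg s}{\pi}. \tag{15}$$
Here $s=\alpha+\mathrm i\beta$ runs over the zeros of the function $H$ in (8) with $\alpha\ge0$ and $0<\beta<\pi/2$.

**Theorem 2.** *Let $p_1\ge(Pp_2+F)/\sqrt3$, and let $N\to\infty$ first. Then let $R=F/p_2\to\infty$, with $P/R\to\infty$ and $i/R\to\tau>0$.*

*(a) The response on the lattice directions converges: $G(i,\pm i/2)\to A(\tau)$. The limit is positive exactly when $\tau<\tau_c$.*

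*(b) For fixed $a<b$, both different from $\pm\tau/2$,*
$$\sum_{aR<j\le bR}G(i,j)\to\int_a^bg_\tau(\xi)\,d\xi+A(\tau)\,\#\big(\{\pm\tau/2\}\cap(a,b)\big).$$

*(c) For $\tau_c<\tau<\tau_*$, the profile $g_\tau$ has exactly two maxima, separated by a central minimum. For $\tau\ge\tau_*$, it has a single maximum, at the centre.*

*(d) As $\tau\to\infty$, $\tau g_\tau(\tau\theta)\to1/(1+\pi^2\theta^2)$ locally uniformly in $\theta$.*

*Proof.* (a) The density (10) vanishes exactly where $s_\tau(y)$ is real. At $\beta=0$ we have $H=2(\tau\cosh^2\alpha-\alpha^2)$. For $\tau<\tau_c$, the zeros of $\rho_\tau$ are therefore the intervals $\pm[Z_\tau(s_-),Z_\tau(s_+)]$, each of length $A(\tau)>0$. For $\tau\ge\tau_c$, the density vanishes on no interval.

Let $\tau<\tau_c$ and $s_-<s<s_+$, so that $Z'_\tau(s)>0$. We claim that, with probability tending to one, $\zeta_n$ lies in the interval of grain $(n,n/2)$ for every $n\le i$. This holds for $n=0$.

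By Lemma 6, the step from $\zeta_n$ to $\zeta_{n+1}$ crosses no point of layer $n$, and $M_n(\zeta_{n+1})<0$. Across each interval, $M_n$ decreases from $+\infty$ to $-\infty$. Its zero therefore lies to the left of $\zeta_{n+1}$. So $\zeta_{n+1}$ belongs to the lower right neighbour, which proves the claim.

Taking $s$ close to $s_-$ and to $s_+$ shows that this one grain covers the gap of $\rho_\tau$, up to arbitrarily small errors. It cannot extend further, since the density is positive just outside the gap. Hence $W_{i,i/2}/R\to A(\tau)$ in probability.

For $\tau\ge\tau_c$, interlacing keeps the interval of this grain in a bounded range of $y$. Its length then tends to zero, because $\rho_\tau$ has no gap. In both cases $W/R$ is bounded, so the means converge.

(b) Let $j_n(y)$ be the label of the grain of layer $n$ whose interval contains $y$. The sign argument above gives
$$j_{n+1}(y)-j_n(y)=-\tfrac1\pi\arg M_n(y+\mathrm i0)-\tfrac12,\qquad\arg M_n\in[-\pi,0].$$
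The Poisson integral of $(j_i-j_0)/R$ at the point $\mathrm i$ is therefore
$$-\frac1R\sum_{n<i}\Big(\frac{\arg M_n(\mathrm i)}\pi+\frac12\Big).$$
For $n/R\to t>0$, $M_n(\mathrm i)$ tends in probability to $-2s_t(\mathrm i)$, whose argument is $-\pi/2$. By bounded convergence, the Poisson integral tends to zero.

The function $(j_i-j_0)/R$ is uniformly bounded. By (10), after subtracting its value at $0$, it converges to an odd function. Its value at $0$ must therefore tend to zero, and
$$j_i(y)/R\to\xi(y)=\int_0^y\rho_\tau.$$
The expression for $\xi$ in (15) has derivative $2\beta/\pi$ with respect to $y=Z_\tau(s)$, and it vanishes at $\alpha=0$. It is thus equal to this integral.

The load on the grains $aR<j\le bR$, divided by $R$, is bounded and converges to $y(b)-y(a)$, where $y(\xi)$ is the inverse function. This inverse has derivative $\pi/(2\beta)$, and it has jumps $A(\tau)$ at $\xi=\pm\tau/2$. Subtracting the unloaded value $b-a$ proves (b).

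(c) For $\tau>\tau_c$, the function $\beta(y)$ is continuous and takes values in $(0,\pi/2)$. It tends to $\pi/2$ as $y\to\infty$. At fixed $\beta$, the function $H$ is strictly convex in $\alpha^2$. So $\beta(y)$ takes each value at most twice on $y>0$.

An interior local maximum would force some value to be taken three times. Hence $\beta(y)$ either increases on $y\ge0$, or first decreases and then increases.

At the centre, $\beta_0\tan\beta_0=\tau$. There $\partial_\beta H<0$, and
$$\frac{\partial H}{\partial(\alpha^2)}=\frac{2\tan\beta_0}{\beta_0}\,(\beta_0^2-\cos^2\beta_0).$$
If $\beta_0<\cos\beta_0$, the implicit function theorem shows that $\beta(y)$ initially decreases. If $\beta_0\ge\cos\beta_0$, convexity prevents $\beta(y)$ from returning to $\beta_0$, so it increases throughout. The threshold is $\tau=\beta_*\tan\beta_*=\tau_*$. Maxima of $g_\tau$ are minima of $\beta$, which proves (c).

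(d) By (9), $s=\mathrm i\pi/2+\epsilon$ with $\epsilon\to0$ uniformly as $\tau\to\infty$. Equation (6) then gives $1/\epsilon=2y+2\mathrm i\tau/\pi+o(\tau)$. For $y=O(\tau)$, we obtain
$$g_\tau=(1+o(1))\frac{\tau}{\tau^2+\pi^2y^2},\qquad\xi=(1+o(1))\,y.$$
This proves (d). ∎

Near the load, (14) gives $A(\tau)\approx\frac12-\sqrt\tau$. Near the end of the peaks, $A$ vanishes as $(\tau_c-\tau)^{3/2}$. In the original variables, the coarse-grained far field of (d) reads
$$G(i,j)\approx\frac{i}{i^2+\pi^2j^2}.$$
It is independent of $F$ and its width grows linearly with depth, as in an elastic medium.

## 6 CONCLUSIONS

Under a top pressure, the two sharp peaks of the force network ensemble are a near-field effect. For every fixed ratio of the pressures, they fade within a depth that is linear in $F/p_2$ up to a squared logarithm. Under large lateral pressure, the response has three regimes. Each of two single grains carries the fraction $A(ip_2/F)$ of the overload down to depth $0.4392\,F/p_2$. Two smooth maxima persist to depth $0.6736\,F/p_2$. Below that there is one central maximum, which tends to a Lorentzian.

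These results concern periodic sides and a fixed bottom layer. The explicit constants are proved only for large $p_1$ and infinite depth. For $p_1=p_2$, the two bounds in (12) have the same order when $F/p_2$, $N$ and $P$ are comparable. A lower bound of order $F/p_2$ that is uniform in the system size remains open, as does the removal of the logarithm.
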